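\documentclass[11pt]{amsart}
\usepackage[margin=3.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Syl}{Syl}

\subjclass[2020]{Primary: 20D20, 20B30, 20D10}
\keywords{Sylow subgroups, synchronization, symmetric group, regular orbits}

\title[Short proofs of Sylow synchronization]{Short proofs of three synchronization theorems\\for Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose one Sylow subgroup $P$ of a finite group $G$ for each prime.
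Lisi and Sabatini conjectured that a single element $x$ makes all the intersections $P\cap P^x$ minimal.
They proved that some $x$ moves every non-normal $P$,
and that the conjecture holds for large symmetric and alternating groups and for metanilpotent groups of odd order.
We give short proofs of these three theorems from textbook facts alone.
In the metanilpotent case, our element $x$ does not depend on the choice of the Sylow subgroups.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

This paper is about moving several Sylow subgroups of a finite group $G$ by a single conjugation.
Two Sylow $p$-subgroups always share $O_p(G)$, the largest normal $p$-subgroup,
and it is an old problem to decide when they can be chosen to share nothing more.
It\^o \cite{Ito58} showed, for instance, that this is possible in solvable groups of odd order.
Lisi and Sabatini \cite{LS25} asked whether all primes can be handled together.

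\begin{conjecture}[Lisi--Sabatini] \label{conj}
Choose $P_p\in\Syl_p(G)$ for each prime $p$.
Then $G$ has an element $x$ such that, for every $p$,
no subgroup $P_p\cap P_p^g$ with $g\in G$ is properly contained in $P_p\cap P_p^x$.
\end{conjecture}

The case of two primes $p,q$ follows quickly from the factorization $G=P_pP_q$.
Beyond it, \cite{LS25} contains three principal theorems, and our purpose is to give a simpler proof of each, at full strength.
The first is \cite[Th.~1.2]{LS25}.

\begin{theorem} \label{thUnion}
Suppose that $p_1<\dots<p_n$ are primes and that each $P_i\in\Syl_{p_i}(G)$ is non-normal.
Then some element of $G$ normalizes none of $P_1,\dots,P_n$.
\end{theorem}

The original proof takes a minimal counterexample,
applies a lemma of Bryce, Fedri and Serena on irredundant covers (see \cite[Lem.~3.3]{LS25}),
and passes to a quotient with the Frattini argument.
We make one count in a coset of a Sylow subgroup.
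It is a pigeonhole argument of the kind that underlies their lemma, and it finishes the proof directly.

The second result is \cite[Th.~1.4]{LS25}.

\begin{theorem} \label{thSym}
Let $n$ be sufficiently large and let $G\in\{\Sym(n),\Alt(n)\}$.
However one chooses $P_p\in\Syl_p(G)$ for the primes $p\le n$,
some $x\in G$ satisfies $P_p\cap P_p^x=1$ for every $p$.
\end{theorem}

In \cite{LS25}, the odd primes are treated through \cite{DGG+25} and the random generation estimates of Eberhard and Garzoni \cite{EG21},
and the prime $2$ through a theorem of Eberhard \cite{Ebe25}.
Huang, Lisi, Rizzoli and Sabatini \cite[Sec.~3]{HLRS26} have since proved Conjecture~\ref{conj} in every degree.
For $n>40$ they use a first moment bound that goes back to Liebeck and Shalev \cite{LSh99},
and that Burness and Huang \cite{BH25} had applied to the other simple groups.
They estimate it by means of a recursion for generating functions, two numerical lemmas and explicit evaluations.

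We start from the same first moment and compute its limit, which is $\sqrt e-1$.
The point is that one crude inequality, valid for all primes, justifies taking the limit term by term.
No recursion or numerical work is needed.
Sorting elements by their support, and separating the base group when $p=2$, are ideas taken from \cite{Ebe25}.
We do not treat small degrees.

The last result is \cite[Th.~1.5]{LS25} in a stronger form:
there the element of the Fitting subgroup $F(G)$ may depend on a choice of one Sylow subgroup per prime.

\begin{theorem} \label{thMeta}
Every metanilpotent group $G$ of odd order has an element $x\in F(G)$ such that
$P\cap P^x=O_p(G)$ for every prime $p$ and every $P\in\Syl_p(G)$.
\end{theorem}

All $p$-elements of a nilpotent subgroup lie in one Sylow $p$-subgroup of $G$, so we also obtain:

\begin{corollary}
For $G$ and $x$ as in Theorem~\ref{thMeta}, every nilpotent subgroup $H\le G$ satisfies $H\cap H^x\le F(G)$.
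\end{corollary}

The proof in \cite{LS25} rests on Bialostocki's theorem on nilpotent Hall subgroups \cite{Bia75},
and on an induction that glues together elements found in two different sections of $G$.
Conjecture~\ref{conj} is now known for all groups of odd order \cite[Cor.~1.2]{HLRS26}.
That more general result, which gives $x$ in $G$, uses It\^o's theorem and a proposition on translated regular orbits,
proved with tensor decompositions and determinants.
For Theorem~\ref{thMeta} none of this is required:
any $x$ whose image lies in a regular orbit of $G/F(G)$ on $F(G)/\Phi(G)$ works, as one commutator shows.
The existence of such an orbit is classical, and we prove it in Section~\ref{sec2}.

\section{Supports and regular orbits} \label{sec2}

Throughout, groups and modules are finite, $P^x=x^{-1}Px$, and $\Phi(G)$ is the Frattini subgroup.

\subsection{Sylow subgroups of $\Sym(n)$}

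Let $P\in\Syl_p(\Sym(n))$ and $m=\lfloor n/p\rfloor$.
Recall that $P$ is a direct product of iterated wreath products $C_p\wr\dots\wr C_p$,
acting on disjoint sets whose sizes are read from the expansion of $n$ in base $p$.
Thus $P$ moves $pm$ points, and these fall into $m$ \emph{blocks} of size $p$ which are permuted by $P$.
If $p=2$, then $P$ contains the transposition on each block.
In this case $P$ also preserves a matching of the blocks into pairs of \emph{siblings}, with one invariant block left over when $m$ is odd.

\begin{lemma} \label{lemCount}
Let $1\le k\le m$, and let $a$ be the number of elements of $P$ that are products of $k$ disjoint $p$-cycles. Then
\begin{itemize}
\item[(i)] $a\le 2^{pk}\binom mk$;
\item[(ii)] if $p=2$, then $\binom mk\le a\le\binom mk+4^km^{k-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) An element of $P$ that fixes a point of a block stabilizes that block and, being a $p$-element, fixes it pointwise.
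So the support of each element being counted is a union of $k$ blocks, for which there are $\binom mk$ choices.
The elements of $P$ supported within a given set of size $s=pk$ form a $p$-subgroup of $\Sym(s)$.
Its order is at most the $p$-part of $s!$, which is at most $p^{s/(p-1)}\le2^s$.

(ii) Exactly $\binom mk$ of the elements stabilize every block.
Any other one moves some block, and hence also its sibling.
This leaves at most $m\cdot m^{k-2}$ choices for the support, and each support accounts for at most $4^k$ elements, as in (i).
\end{proof}

\subsection{Nilpotent linear groups}

By a $K$-module we mean an abelian group, written additively, on which $K$ acts by automorphisms.
It is completely reducible if it is a direct sum of irreducible submodules, possibly of different characteristics.
We use three textbook facts.

\begin{itemize}
\item[(A)] (Clifford \cite[Th.~3.4.1]{Gor80}.) If $V$ is an irreducible $K$-module and $N\unlhd K$,
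then $V$ is a completely reducible $N$-module, and $K$ permutes its homogeneous components transitively.
\item[(B)] (\cite[Th.~5.4.10]{Gor80}.) For $p$ odd, a non-cyclic $p$-group has a non-cyclic abelian normal subgroup.
\item[(C)] (Gasch\"utz \cite[Th.~1.12]{MW93}.) If $G$ is solvable,
then conjugation makes $F(G)/\Phi(G)$ a faithful completely reducible $G/F(G)$-module.
\end{itemize}

The next lemma is known: it is a special case of the work of Hargraves \cite{Har81}.
Both the reduction to an induced module and the change of sign in the proof are standard devices (compare \cite[Sec.~4]{MW93}).

\begin{lemma} \label{lemReg}
Let $K$ be a nilpotent group of odd order and $V$ a completely reducible $K$-module of odd order.
Then $C_K(v)=C_K(V)$ for some $v\in V$.
\end{lemma}
\begin{proof}
We use induction on $|V|$.
If $V$ is a direct sum of two proper submodules, add the vectors obtained for them.
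So we may assume that $V$ is irreducible, and also faithful.
If $K$ is abelian, then the fixed points of each element form a submodule, and any $v\ne0$ works.

Otherwise, (B) applied to a non-cyclic Sylow subgroup gives a non-cyclic abelian $N\unlhd K$.
By Schur's lemma $N$ has no faithful irreducible module, so $V$ has more than one homogeneous $N$-component.
By (A), the stabilizer of a component $U$ lies in a maximal subgroup $M$ of $K$, and $M\unlhd K$ by nilpotency.
Let $W=\sum_{h\in M}U^h$ and let $1=g_1,\dots,g_r$ be a transversal for $M$ in $K$. Then
$$ V \>=\> W^{g_1}\oplus\dots\oplus W^{g_r}, $$
and $M$ stabilizes each summand.
By (A) and induction, $C_M(w)=C_M(W)$ for some $w\in W$.
We may take $w\neq0$, because if $0$ has this property then every vector does. Put
$$ v \>=\> -w+w^{g_2}+\dots+w^{g_r}, $$
and let $h\in C_K(v)$.
If $h\in Mg_j$ with $j>1$, then comparing components in $W^{g_j}$ gives $-w^h=w^{g_j}$.
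So $hg_j^{-1}$ interchanges the distinct vectors $w$ and $-w$, which an element of odd order cannot do.
Hence $h\in M$, and $h$ fixes each $w^{g_j}$.
Since $C_M(w^{g_j})=C_M(W^{g_j})$, it acts trivially on $V$.
\end{proof}

\section{Theorem \ref{thUnion}} \label{sec3}

\begin{proof}[Proof of Theorem \ref{thUnion}]
Write $N_i=N_G(P_i)$.
By induction on $n$, there is $x\in G$ outside $N_1\cup\dots\cup N_{n-1}$ (any $x$ will do if $n=1$).
Let $Q\ne P_n$ be another Sylow $p_n$-subgroup, so that $Q\nleq N_n$.
No $N_i$ contains the coset $xQ$: for $i<n$ because $x\notin N_i$, and for $i=n$ because $Q\nleq N_n$.
Therefore each $xQ\cap N_i$ is empty or a coset of a proper subgroup of $Q$, and so has at most $|Q|/p_n$ elements.
As $n<p_n$, some element of $xQ$ lies in none of the $N_i$.
\end{proof}

\section{Theorems \ref{thSym} and \ref{thMeta}} \label{sec4}

\subsection{Symmetric and alternating groups}

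Let $P\in\Syl_p(\Sym(n))$.
For $k\ge1$ with $pk\le n$, let $\mathcal C_{p,k}$ be the conjugacy class of $\Sym(n)$ formed by the products of $k$ disjoint $p$-cycles, and set
$$ E_n(p,k) \>=\> \frac{|P\cap\mathcal C_{p,k}|^2}{|\mathcal C_{p,k}|} . $$
This does not depend on the choice of $P$. For $pk>n$, set $E_n(p,k)=0$.

Let $x\in\Sym(n)$ be uniformly random.
For each $g\in P\cap\mathcal C_{p,k}$, the conjugate $xgx^{-1}$ is uniform in $\mathcal C_{p,k}$,
so $g\in P^x$ with probability $|P\cap\mathcal C_{p,k}|/|\mathcal C_{p,k}|$. Summing over $g$ gives
\begin{equation} \label{eqMoment}
\Pr\bigl(P\cap P^x\text{ meets }\mathcal C_{p,k}\bigr) \>\le\> E_n(p,k).
\end{equation}

\begin{proposition} \label{propLimit}
As $n\to\infty$, we have $E_n(2,1)\to\frac12$ and $\sum_{p,k}E_n(p,k)\to\sqrt e-1$,
where the sum is over all primes $p$ and all $k\ge1$.
\end{proposition}
\begin{proof}
Let $s=pk\le n$ and $m=\lfloor n/p\rfloor$.
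Choosing $k$ points from each of $p$ disjoint sets of size $m$ shows that $\binom ns\ge\binom mk^p$.
Also $p^kk!\le s^k\le s^{s/2}$ and $s!\ge(s/e)^s$, so
$$ |\mathcal C_{p,k}| \>=\> \binom ns\frac{s!}{p^kk!} \>\ge\> \binom mk^{p}\Bigl(\frac{\sqrt s}{e}\Bigr)^{s} . $$
Together with Lemma~\ref{lemCount}(i), this yields
\begin{equation} \label{eqDom}
E_n(p,k) \>\le\> \binom mk^{2-p}\Bigl(\frac{4e}{\sqrt s}\Bigr)^{s} \>\le\> \Bigl(\frac{4e}{\sqrt s}\Bigr)^{s}.
\end{equation}
The last bound is independent of $n$.
It is summable over all pairs $(p,k)$, since each $s$ comes from at most $s$ pairs and $\sum_s s(4e/\sqrt s)^s<\infty$.
By dominated convergence, we may take the limit term by term.

So fix $p$ and $k$. If $p$ is odd, then $E_n(p,k)\to0$ by the first inequality in \eqref{eqDom}.
If $p=2$, then Lemma~\ref{lemCount}(ii) and the formula for the class size give
$$ |P\cap\mathcal C_{2,k}| \sim \frac{n^k}{2^kk!}, \qquad
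|\mathcal C_{2,k}| \sim \frac{n^{2k}}{2^kk!}, \qquad
E_n(2,k)\to\frac1{2^kk!} . $$
Finally, $\sum_{k\ge1}1/(2^kk!)=\sqrt e-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thSym}]
Call $x\in\Sym(n)$ \emph{bad} if $P_p\cap P_p^x\ne1$ for some $p$.
Such an intersection contains an element of order $p$, so it meets some $\mathcal C_{p,k}$.
If $G=\Sym(n)$, then by \eqref{eqMoment} and Proposition~\ref{propLimit}
the proportion of bad elements is at most $\sqrt e-1+o(1)$, which is less than $1$ for large $n$.

If $G=\Alt(n)$, apply \eqref{eqMoment} to Sylow subgroups of $\Sym(n)$ containing the $P_p$.
Since $P_2$ contains no transposition, the term $E_n(2,1)$ can be dropped.
The proportion of bad elements in $\Sym(n)$ is then at most $\sqrt e-\frac32+o(1)$, which is less than $\frac12$ for large $n$.
Hence some even permutation is not bad.
\end{proof}

\begin{remark}
The proof shows that all the odd primes together contribute $o(1)$.
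This recovers \cite[Th.~1.1(1)]{DGG+25} without any result on random generation.
\end{remark}

\subsection{Metanilpotent groups}

\begin{proof}[Proof of Theorem \ref{thMeta}]
Let $F=F(G)$ and $V=F/\Phi(G)$. The group $G/F$ is nilpotent of odd order.
By (C) and Lemma~\ref{lemReg}, there is $x\in F$ whose image $v\in V$ satisfies $C_G(v)=F$.

Let $p$ be any prime and let $P\in\Syl_p(G)$. Write $V=V_p\oplus V_{p'}$ as the sum of its $p$-part and its $p'$-part.
Since $PF/F$ is a normal $p$-subgroup of $G/F$, its fixed points on each irreducible summand of $V_p$ form a nonzero submodule.
So $P$ acts trivially on $V_p$, and
$$ v^g-v\in V_{p'} \qquad\text{for all } g\in P. $$
Now let $g\in P\cap P^x$. Both $g$ and $xgx^{-1}$ lie in $P$, hence so does
$$ x^gx^{-1} \>=\> g^{-1}\cdot xgx^{-1}. $$
The image $v^g-v$ of this element is therefore a $p$-element of $V_{p'}$, that is, zero.
Thus $g\in P\cap C_G(v)=P\cap F=O_p(G)$.
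The reverse inclusion holds because $O_p(G)$ lies in every Sylow $p$-subgroup.
\end{proof}

\end{document}
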